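\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage{hyperref}
\hypersetup{colorlinks=true}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\begin{center}
{\Large\bfseries B\'ona's real-rootedness conjecture for $t$-stack sortable permutations holds for almost all $t$}
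\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.1in
\noindent\textbf{Abstract.}
B\'ona conjectured in 2002 that the descent polynomial of the $t$-stack sortable permutations of length $n$ has only real zeros. This is known for the five values $t=1,2,n-3,n-2,n-1$. We prove it for all $t\geq\varepsilon n$, where $\varepsilon>0$ is arbitrary and $n$ is sufficiently large. Thus the conjecture holds for all but $o(n)$ values of $t$, including every $t$ for which a fixed positive proportion of the permutations are $t$-stack sortable. The proof uses no enumeration formula. It shows that, on the negative real axis, the descent polynomial oscillates in step with the Eulerian polynomial.

\vskip0.1in
\noindent\textbf{Keywords:} $t$-stack sortable permutation, descent polynomial, real-rootedness, Eulerian polynomial.

\section{Introduction}

Let $\S_n$ be the set of permutations of $[n]=\{1,2,\ldots,n\}$. Building on work of Knuth~\cite{Knuth}, West~\cite{West} studied the stack-sorting map $S$ on words with distinct letters. It fixes the empty word and satisfies
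\[
S(LmR)=S(L)S(R)m
\]
whenever $m$ is the largest letter of $LmR$. A word $w$ is \emph{$t$-stack sortable} if $S^t(w)$ is increasing. We write $\TT_{n,t}$ for the set of $t$-stack sortable permutations in $\S_n$, and put
\[
W_{n,t}(x)=\sum_{\sigma\in\TT_{n,t}}x^{\des(\sigma)},
\qquad
P_{n,t}=\frac{|\TT_{n,t}|}{n!},
\]
where $\des(\sigma)$ is the number of indices $i$ with $\sigma_i>\sigma_{i+1}$. For $t=1$ this is a Narayana polynomial, and for $t\geq n-1$ it is the Eulerian polynomial.

The case $t=2$ is well understood. Zeilberger~\cite{Zeilberger} proved West's formula for $|\TT_{n,2}|$. Bijections with planar maps and $\beta(1,0)$-trees~\cite{GouldenWest,JacquardSchaeffer} and functional equations~\cite{BousquetMelou} give the distribution of descents. Recently Wen and Yan~\cite{WenYan} used $\beta(1,0)$-trees to transport ascents jointly with three further statistics. Much less is available for larger $t$. Defant~\cite{DefantCounting} found a recurrence for $t=3$, but for fixed $t\geq4$ not even a polynomial-time algorithm for $|\TT_{n,t}|$ is known (see~\cite{ZhangTableaux}).

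The first general result on descents is due to B\'ona.

\begin{proposition}[\cite{Bona}]\label{prop:symmetry}
For $n,t\geq1$, the coefficients of $W_{n,t}(x)$ are unimodal, and $x^{n-1}W_{n,t}(1/x)=W_{n,t}(x)$.
\end{proposition}

Br\"and\'en~\cite{BrandenActions} strengthened this to $\gamma$-nonnegativity. B\'ona also proposed the following statement.

\begin{conjecture}[\cite{Bona}]\label{conj:Bona}
For $1\leq t\leq n-1$, the polynomial $W_{n,t}(x)$ has only real zeros.
\end{conjecture}

The cases $t=1$ and $t=n-1$ are classical. Br\"and\'en~\cite{BrandenPF} settled $t=2$ and $t=n-2$, and P.\,B.~Zhang~\cite{PZhang} gave a second proof for $t=n-2$. Kitaev and P.\,B.~Zhang~\cite{KitaevZhang} computed $W_{n,n-3}$, and Ma~\cite{Ma} has just shown that it is real-rooted. All these proofs start from an explicit formula. Defant~\cite{DefantCounting} checked the case $t=3$ for $n\leq43$. He also found a set of permutations whose preimage under $S$ has a descent polynomial with non-real zeros, so the conjecture does not follow merely from the fact that $\TT_{n,t}$ is such a preimage. More recently he proved log-concavity for the preimage of a single permutation~\cite{DefantFibers}.

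Our main result establishes the conjecture for asymptotically all $t$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is an integer $n_0$ such that, for all $n\geq n_0$ and all $t\geq\varepsilon n$, the polynomial $W_{n,t}(x)$ has $n-1$ distinct negative zeros.
\end{theorem}

\begin{corollary}\label{cor:main}
Conjecture~\ref{conj:Bona} holds for all but $o(n)$ values of $t\in[n-1]$. For every $\delta>0$ and all sufficiently large $n$, it holds for every $t$ with $|\TT_{n,t}|\geq\delta\,n!$. In these cases the coefficients of $W_{n,t}(x)$ are log-concave.
\end{corollary}

Our method gives no explicit value of $n_0$, and it does not decide the conjecture when $t=o(n)$.

The main ingredient is the following estimate, which is valid for every $t$.

\begin{theorem}\label{thm:comparison}
Let $x=-e^{-\ell}$ with $\ell\geq0$, and write $\rho=\ell+\pi\ii=|\rho|e^{\ii\varphi}$ with $0<\varphi\leq\pi/2$. Then
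\begin{equation}\label{eq:comparison}
\frac{xW_{n,t}(x)}{(1-x)^{n+1}}
=\frac{n!}{|\rho|^{n+1}}\Bigl(2P_{n,t}\cos\bigl((n+1)\varphi\bigr)+o(1)\Bigr)
\end{equation}
as $n/|\rho|^2\to\infty$, uniformly in $t$ and $\ell$.
\end{theorem}

For $t\geq n-1$ this is the classical asymptotic formula for Eulerian polynomials. The difficulty for other $t$ is cancellation. For fixed $x<0$, the Eulerian polynomial is exponentially smaller than the sum of the absolute values of its terms. Hence even an exponentially small set of permutations cannot be discarded, and we have to work with exact decompositions.

Two ideas in the proof come from earlier work. J.~Zhang~\cite{ZhangTableaux} reduced $t$-stack sortability to a condition on each letter and the larger letters to its left; Lemma~\ref{lem:safe} is a form of his reduction. In his study of the average number of passes needed to sort a permutation, Defant~\cite{DefantAverage} cut a permutation at its right-to-left maxima and compared the resulting blocks by a ballot condition; Lemma~\ref{lem:domination} is a variant of this idea. That average is studied further in~\cite{ZhangAverage}.

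\section{The zeros of $W_{n,t}(x)$}

We first describe $t$-stack sortability by means of a height attached to each letter, and determine how heights behave in a random permutation. Next we place the sortability question in a wider family of problems that is closed under splitting at the largest letter. A cancellation lemma and a contraction argument for this family yield Theorem~\ref{thm:comparison}. Finally we exhibit enough sign changes of $W_{n,t}(x)$ to prove Theorem~\ref{thm:main}.

\subsection{Heights}\label{subsec:heights}

All words have distinct letters. We regard a word as being built by inserting its letters one at a time, from the largest to the smallest, and we call the intermediate words its \emph{stages}. At every stage, each letter $z$ present has a \emph{height} $c(z)$, defined as follows. A newly inserted letter $v$ receives height $1$. A letter $z$ to the right of $v$ is \emph{raised} by $1$ if, before the insertion, it is higher than all letters between $v$ and $z$. No other height changes. For example, writing heights as subscripts, the stages of $2413$ are
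\[
4_1,\qquad 4_13_1,\qquad 2_14_23_1,\qquad 2_14_21_13_2.
\]
Heights never decrease, and the height of $z$ is not affected by the letters to its right. Let $h(w)$ be the greatest height in $w$, so that $h(w)\leq|w|$.

A letter $v$ of $w$ is \emph{safe} if, just before $v$ is inserted, all letters to its left have height at most $t$. Note that
\begin{equation}\label{eq:monotone-safe}
\text{if $v'<v$, $v'$ lies to the right of $v$, and $v'$ is safe, then $v$ is safe.}
\end{equation}

\begin{lemma}\label{lem:safe}
A word is $t$-stack sortable if and only if all of its letters are safe.
\end{lemma}

\begin{proof}
Feed $w$ from left to right into an infinite series of stacks. A letter arriving at stack $j$ first sends all smaller letters of that stack, from the top down, to stack $j+1$. When the input is exhausted, the stacks are emptied in turn. The letters then arrive at stack $j+1$ in the order $S^j(w)$. Let $c'(z)$ be the number of stacks that receive a letter during the step in which $z$ is read.

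Insert a new least letter $v$ into $w$. It does not affect the movement of the other letters, and $c'(v)=1$. Suppose that $v$ is on top of stack $j$ when a later letter $z$ is read. If $c'(z)<j$, then $v$ stays there. Otherwise $v$ is displaced by the first letter entering stack $j$, then by the first letter entering stack $j+1$, and so on. It comes to rest in stack $c'(z)+1$, and $c'(z)$ increases by one. This is the rule defining heights, so $c'=c$.

Moreover, from the moment it is read, $v$ is the first letter to reach each stack. Hence $v$ is the first letter of the output of stack $t$ if and only if no letter had reached stack $t+1$ before $v$ was read, that is, if and only if $v$ is safe. The lemma follows by induction on the length.
\end{proof}

\begin{lemma}\label{lem:shield}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $w=\alpha\gamma z\beta$, and suppose that at some stage $z$ is present and higher than all letters of $\gamma$. Then this remains true at all later stages, and every later insertion in $\gamma$ raises $z$. The later heights of the letters of $\alpha z\beta$ do not depend on where in $\gamma$ its remaining letters are inserted. If $z$ is larger than all letters of $\gamma$, all this applies from the moment $z$ is inserted.
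\item Let $w=\alpha z\beta$, where $z$ is larger than all letters of $\beta$. Up to and including the first stage at which some letter of $\beta$ is higher than $z$, the letters of $\beta$ have the same heights as in the word $\beta$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), an insertion in $\gamma$ raises $z$, and so does any insertion in $\alpha$ that raises a letter of $\gamma$. Since the letters of $\gamma$ are lower than $z$, they play no role in deciding whether a letter of $z\beta$ is raised. In (b), an insertion in $\alpha$ can raise a letter of $\beta$ only if that letter is already higher than $z$.
\end{proof}

Let $\sigma=LmR$, where $m$ is the largest letter. We say that $L$ \emph{dominates} $R$ if, at every stage, the number of letters of $R$ present exceeds the number of letters of $L$ present by at most one. This depends only on the sets of letters of $L$ and $R$. Put
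\[
g(u)=\min\Bigl\{1,\Bigl(\frac{1-u}{u}\Bigr)^2\Bigr\}\qquad(0\leq u\leq1).
\]
Then
\begin{equation}\label{eq:kappa}
\int_0^1g(u)\,du=2-2\log2,
\qquad
\kappa:=\sqrt2\,(2-2\log2)<0.87.
\end{equation}

\begin{lemma}\label{lem:domination}
If $L$ dominates $R$, then for any word $\alpha$, no letter of $R$ is higher than $m$ at any stage of $\alpha LmR$. If $\sigma$ has length $b$ and is uniformly random subject to $|L|=\lambda$, then $L$ fails to dominate $R$ with probability at most $g(\lambda/b)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shield}(a), the height of $m$ exceeds the number of letters of $L$ present. By Lemma~\ref{lem:shield}(b), at the first stage at which a letter of $R$ were higher than $m$, its height would be at most the number of letters of $R$ present. This proves the first claim.

Let $r=|R|$. If $r>\lambda$, then $g(\lambda/b)=1$. If $r\leq\lambda$, the reflection principle shows that domination fails with probability $r(r-1)/\bigl((\lambda+1)(\lambda+2)\bigr)\leq g(\lambda/b)$.
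\end{proof}

\subsection{Heights in a random permutation}\label{subsec:random}

Let $U_1,U_2,\ldots$ be independent and uniform on $(0,1)$. Placing the $i$-th largest letter at \emph{position} $U_i$ for $i\leq n$ gives a uniformly random permutation $\sigma_n$, whose stages are $\sigma_1,\sigma_2,\ldots$. For $k\geq1$, let $\sigma_{n,k}$ be obtained by distributing the letters into $k$ bins according to $\lceil kU_i\rceil$, writing each bin in increasing order, and concatenating the bins. Let $P_{n,t}^{(k)}$ be the probability that $\sigma_{n,k}$ is $t$-stack sortable.

The number $k^nP^{(k)}_{n,t}$ counts the factorizations of members of $\TT_{n,t}$ into $k$ possibly empty increasing words. Hence, by the standard argument for barred permutations,
\begin{equation}\label{eq:barred}
\frac{xW_{n,t}(x)}{(1-x)^{n+1}}=\sum_{k\geq1}P_{n,t}^{(k)}k^nx^k\qquad(|x|<1).
\end{equation}

The \emph{leader} of a word is the leftmost of its highest letters. By Lemma~\ref{lem:shield}(a), the leader stays higher than all letters to its left. So as the stages progress, the leadership can only pass to the right.

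\begin{lemma}\label{lem:limit}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Almost surely, the leader of $\sigma_n$ is the same letter for all large $n$. If $D$ denotes its position, then $h(\sigma_n)/n\to D$ almost surely. The law of $D$ has no atoms.
\item Uniformly in $t$, we have $P_{n,t}-\PP(D\leq t/n)\to0$ as $n\to\infty$, and $P^{(k)}_{n,t}-\PP(D\leq t/n)\to0$ as $n,k\to\infty$.
\item $\PP(D\leq\varepsilon)>0$ for every $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z_1$ be the largest letter, and let $z_{j+1}$ be the first letter inserted to the right of $z_j$. Consider the event that the word between $z_{j-1}$ and $z_j$ dominates the word to the right of $z_j$ for every $n$. (For $j=1$, take the word to the left of $z_1$.) These events are independent, and each has probability at least $1-\int_0^1g>0$. So almost surely one of them occurs, say for $j=J$.

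By Lemmas~\ref{lem:shield}(a) and~\ref{lem:domination}, the leader is always one of $z_1,\ldots,z_J$. It is therefore eventually a fixed letter $y_1$. No letter to the right of $y_1$ is ever higher than $y_1$, since by Lemma~\ref{lem:shield}(a) the first such letter would stay higher. Thus Lemma~\ref{lem:shield}(b) allows us to repeat the argument for the word to the right of $y_1$. We obtain letters $y_1,\ldots,y_q=z_J$ such that all sufficiently late stages are \emph{stable}, in the following sense. Each $y_a$ is higher than all letters between $y_{a-1}$ and $y_a$, and at least as high as all letters to its right.

The positions of $y_1,\ldots,y_q$ cut $(0,1)$ into gaps of lengths $s_1,\ldots,s_{q+1}$. At a stable stage, an insertion in the $a$-th gap, where $a\leq q$, raises $y_a$ and no letter to its right. An insertion in the last gap increases the greatest height in that gap by at most one. Hence $c(y_a)/n\to s_a$, and $D=s_1$. Since $D$ is one of the $U_i$, its law has no atoms.

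(b) Stability and domination give $s_1\geq\cdots\geq s_{q+1}$. The inequalities are almost surely strict, because $1,U_1,U_2,\ldots$ are linearly independent over the rationals. Fix $\delta>0$ much smaller than the differences $s_a-s_{a+1}$. Choose $T$ so large that $\sigma_T$ is stable with $|c(y_a)-s_aT|\leq\delta T$, and that for all $n\geq T$, each interval $I$ contains $(|I|+O(\delta))n$ of the points $U_1,\ldots,U_n$.

For large $k$ we have $\sigma_{T,k}=\sigma_T$. A later letter is placed to the left of $y_a$ exactly when its bin is not to the right of the bin of $y_a$. So passing to bins changes each gap length by at most $1/k$. By induction on $n\geq T$, the word $\sigma_{n,k}$ is stable, with $c(y_a)=(s_a+O(\delta))n$ and with heights at most $(s_{q+1}+O(\delta))n$ in the last gap. Therefore $h(\sigma_{n,k})/n\to D$ almost surely as $n,k\to\infty$.

In either model, a permutation with $h\leq t$ is $t$-stack sortable. On the other hand, with probability tending to one, some letter among the $\lfloor\sqrt n\rfloor$ smallest is inserted to the right of the final leader $y_1$. This letter is unsafe if $h>t+\sqrt n$. As $D$ has a continuous distribution function, (b) follows.

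(c) Let $q>1/\varepsilon$. With positive probability, $U_1<\cdots<U_q$ cut $(0,1)$ into gaps of strictly decreasing lengths, the first being shorter than $\varepsilon$. The numbers of later letters in these gaps form a random walk whose drift points into the interior of the cone of weakly decreasing vectors. With positive probability the walk never leaves this cone. In that case all stages from $\sigma_q$ onward are stable with respect to the first $q$ letters, and $D=U_1<\varepsilon$.
\end{proof}

\subsection{A decomposition of sorting problems}\label{subsec:problems}

Let $V$ be a set of $b$ letters, and let $\alpha$ be a word containing none of them. An \emph{arrangement} is a word that uses each letter of $V$ once. We consider two kinds of \emph{problems of size $b$}.
\begin{itemize}
\item In a problem of \emph{rank} $\nu$, the $\nu$ smallest letters of $V$ are \emph{tested}. An arrangement $\sigma$ is \emph{good} if the tested letters are safe in $\alpha\sigma$.
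\item In an \emph{end problem}, a further letter $v$, smaller than all letters of $V$, is given. An arrangement $\sigma$ is \emph{good} if $v$ is safe in $\alpha\sigma v$.
\end{itemize}
Let $p(\Pi)$ be the proportion of good arrangements of a problem $\Pi$. We call $\Pi$ \emph{trivial} if $p(\Pi)\in\{0,1\}$. Problems of rank $0$ or of size $0$ are trivial. By~\eqref{eq:monotone-safe}, for $b\geq2$ it makes no difference whether the largest letter is tested. So we may assume that $\nu<b$ when we split a problem.

Write an arrangement as $\sigma=LmR$ with $m=\max V$, and fix the sets of letters of $L$ and $R$. By Lemma~\ref{lem:shield}(a), the heights of the letters of $mR$ do not depend on the order of $L$. Let $L_0$ be the increasing rearrangement of $L$. We define a problem $\Pi_L$ for $L$, with prefix $\alpha$, and a problem $\Pi_R$ for $R$, with prefix $\alpha L_0m$.
\begin{itemize}
\item Suppose that $\Pi$ has rank $\nu$. The rank $\nu_R$ of $\Pi_R$ is the number of tested letters in $R$. The rank $\nu_L$ of $\Pi_L$ is the number of tested letters that are smaller than all letters of $R$. The other tested letters of $L$ need not be checked, by~\eqref{eq:monotone-safe}.
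\item Suppose that $\Pi$ is an end problem. Then $\Pi_L$ has rank $0$, and $\Pi_R$ is the end problem with the same letter $v$.
\end{itemize}
In both cases
\begin{equation}\label{eq:split}
\text{$\sigma$ is good for $\Pi$ $\iff$ $L$ is good for $\Pi_L$ and $R$ is good for $\Pi_R$.}
\end{equation}
Moreover, by Lemma~\ref{lem:domination},
\begin{equation}\label{eq:trivial}
\text{$\Pi_R$ is trivial whenever $L$ dominates $R$.}
\end{equation}

A problem of rank $1$ can also be split at its smallest letter $v$. If $\sigma=LvR$, then~\eqref{eq:split} holds with $\Pi_L$ the end problem with prefix $\alpha$ and further letter $v$, and with $\Pi_R$ of rank $0$.

For either splitting we write $\lambda=|L|$ and $r=|R|=b-1-\lambda$.

\subsection{A cancellation lemma}\label{subsec:cancellation}

In this subsection and the next, $x$, $\rho$ and $\varphi$ are as in Theorem~\ref{thm:comparison}. Note that $\sin\varphi=\pi/|\rho|$. The symbol $o(1)$ denotes a quantity that tends to zero as $b/|\rho|^2\to\infty$, uniformly in $t$, in $\ell$ and in the problem considered. Implied constants are uniform in the same sense.

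\begin{lemma}\label{lem:cancellation}
Let $\sigma$ be a uniformly random arrangement for a problem of size $b$, split in either of the above ways. Then
\begin{equation}\label{eq:cancellation}
\E\bigl[\one(\sigma\text{ is good})\,e^{2\ii\varphi\lambda}\bigr]=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that a problem of rank $1$ is split at its smallest letter. Given the order of the other letters, the good values of $\lambda$ form an initial segment of $\{0,\ldots,b-1\}$. So the expectation has modulus at most $1/(b\sin\varphi)=o(1)$.

Now consider the splitting at $m=\max V$. Place the $i$-th largest letter of $V$ at position $U_i$, so that $m$ is at $U_1$. Fix an integer $q$ and small numbers $\xi,\delta>0$, and put $J=\lfloor\delta b\rfloor$. We use the following terms.
\begin{itemize}
\item The \emph{critical stage} of $\alpha\sigma$ is the one at which the $(b-J)$-th largest letter of $V$ has just been inserted.
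\item The $q$ smallest letters of $V$ are \emph{late}, and $u^*$ is the greatest of their positions.
\item A letter is \emph{movable} if it is one of the $J$ smallest letters of $V$, is not late, and lies within distance $\xi$ of $U_1$.
\item The \emph{checkpoints} are the point $1$ and the positions of those late letters that lie to the right of $m$.
\end{itemize}
A checkpoint $u$ is \emph{low} if, at the critical stage, $c(m)\geq J$ and all letters in $(U_1,u)$ have height at most $c(m)-J$. It is \emph{high} if, at the critical stage, the first letter to the right of $m$ that is higher than $m$ exists and lies in $(U_1+\xi,u)$. Let $G$ be the event that
\begin{enumerate}[label=(\roman*)]
\item $\xi<U_1<1-\xi$, no late letter is within distance $\xi$ of $U_1$, $u^*>U_1$, and there are at least $\xi J$ movable letters;
\item every checkpoint is low or high;
\item if $1$ is high, then so is $u^*$.
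\end{enumerate}

\step{Step 1: the event $G$ is likely.}
We claim that $\PP(G)\to1$, uniformly in the problem, when we let $b\to\infty$, then $\delta\to0$, then $\xi\to0$, and finally $q\to\infty$. This is clear for (i).

For (ii), condition on $U_1$, on the positions of the late letters, and on which of the $b-J$ largest letters lie to the left of $m$. This determines the value of $c(m)$ at the critical stage. That value is at least $J$ with probability tending to one. The letters to the right of $m$ still have independent uniform positions.

Let $H_u$ be the greatest height in the word formed by the letters in $(U_1,u)$ at the critical stage, taken alone. By Lemma~\ref{lem:limit}(a), $H_u/b$ converges in law to $(1-\delta)(u-U_1)D$. Since $D$ has no atoms, the probability that $c(m)-J<H_u\leq c(m)$ tends to zero, whatever the value of $c(m)$. Suppose that no letter in $(U_1,u)$ is higher than $m$ at the critical stage. Then none was higher earlier, and by Lemma~\ref{lem:shield}(b) the greatest height in $(U_1,u)$ is $H_u$. So $u$ is low, apart from an event of vanishing probability.

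In the opposite case $u$ is high, unless some letter in $(U_1,U_1+\xi)$ is higher than $m$. By Lemma~\ref{lem:domination}, this requires that at some stage $(U_1,U_1+\xi)$ contains at least two more letters than $(0,U_1)$. By the gambler's ruin formula, this has probability at most $(\xi/U_1)^2$. This proves the claim for (ii).

For (iii), consider the first stage at which a letter to the right of $m$ is higher than $m$. The leader of the word to the right of $m$ is then higher than $m$, and it remains so by Lemma~\ref{lem:shield}(a). By Lemmas~\ref{lem:shield}(b) and~\ref{lem:limit}(a), its position is at most $U_1+(1-U_1)D'$, where $D'$ has the law of $D$. This is less than $u^*$ with probability tending to one as $q\to\infty$.

\step{Step 2: monotonicity on $G$.}
Condition on the positions of the letters that are not movable, on the set of movable letters, and on their distances from $U_1$. This determines whether $G$ occurs; assume that it does. The movable letters now choose their sides of $m$ independently, each side with probability $1/2$. We claim that moving one of them from the right of $m$ to the left cannot turn a bad arrangement into a good one.

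By~\eqref{eq:monotone-safe}, it suffices to consider the safety of a right-to-left minimum $v$ of $\sigma$, or of the further letter $v$ of an end problem, which we place at position $1$. Such a letter is late or lies to the right of $u^*$. So the set of these letters does not depend on the choice of sides. If $v$ lies to the left of $m$, or is already present at the critical stage, then its safety does not depend on the choice of sides either. Otherwise, by (ii) and (iii), one of the following two cases occurs.

\step{Case 1:} some high checkpoint is at or to the left of $v$.\\
Let $z$ be the first letter to the right of $m$ that is higher than $m$ at the critical stage. It lies between $U_1+\xi$ and $v$, and it is higher than all letters of $\sigma$ to its left. All movable letters are inserted to the left of $z$. By Lemma~\ref{lem:shield}(a), the greatest height to the left of $v$ does not depend on the choice of sides.

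\step{Case 2:} some low checkpoint is at or to the right of $v$.\\
Only $J$ letters of $V$ are inserted after the critical stage, so no letter between $m$ and $v$ ever becomes higher than $m$. Hence the greatest height to the left of $v$ is the larger of $c(m)$ and the greatest height in $\alpha$. The heights in $\alpha$ do not depend on $\sigma$. Each insertion in $L$ raises $m$. An insertion in $\alpha$ raises $m$ exactly when $c(m)$ exceeds a threshold determined by $\alpha$. Both operations are weakly increasing functions of $c(m)$. So moving a letter into $L$ can only increase the later values of $c(m)$. This proves the claim.

\step{Step 3: summation by parts.}
Let $M\geq\xi J$ be the number of movable letters. Let $f_j$ be the conditional probability that $\sigma$ is good, given that exactly $j$ of them lie to the left of $m$. By Step~2, $f_j$ is weakly decreasing in $j$. Therefore the sequence $2^{-M}\binom Mjf_j$ has total variation $O(M^{-1/2})$. Since $\lambda-j$ is fixed by the conditioning, the conditional expectation in~\eqref{eq:cancellation} has modulus
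\[
\Bigl|\sum_j2^{-M}\binom Mjf_je^{2\ii\varphi j}\Bigr|
=O\Bigl(\frac1{\sqrt M\sin\varphi}\Bigr)
=O\Bigl(\frac{|\rho|}{\sqrt{\xi\delta b}}\Bigr).
\]
For fixed $\xi$ and $\delta$ this is $o(1)$. Together with Step~1, this completes the proof.
\end{proof}

\subsection{Comparison with the Eulerian polynomials}\label{subsec:comparison}

Give a nonempty word $\sigma$ the weight $\omega(\sigma)=x^{\des(\sigma)+1}/(1-x)^{|\sigma|+1}$. For either splitting we have $\omega(\sigma)=\omega(L)\omega(R)$, provided that an empty side is given the weight $x/(1-x)$ or $1/(1-x)$, as appropriate. For a problem $\Pi$ of size $b$, set
\[
\chi(\Pi)=\frac{|\rho|^{b+1}}{b!}\sum_{\sigma\text{ good}}\omega(\sigma).
\]
Let $\vartheta(b)$ be the same sum taken over all arrangements. By~\eqref{eq:split},
\begin{equation}\label{eq:chi-recursion}
\chi(\Pi)=\frac1b\sum_{\lambda=0}^{b-1}\E\bigl[\chi(\Pi_L)\chi(\Pi_R)\bigm|\lambda\bigr],
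\end{equation}
where the set of letters of $L$ is uniformly random. The same recursion holds for $p$.

We use the classical Lipschitz summation formula
\begin{equation}\label{eq:Lipschitz}
\sum_{k\geq1}k^be^{-kz}=b!\sum_{j\in\mathbb Z}(z+2\pi\ii j)^{-b-1}
\qquad(b\geq1,\ \operatorname{Re}z>0).
\end{equation}
Take $z=\rho$ and use~\eqref{eq:barred} for all of $\S_b$; the case $\ell=0$ follows by continuity. The terms $j=0$ and $j=-1$ give $2\cos((b+1)\varphi)$. By Bernoulli's inequality, the other terms contribute $O(|\rho|^2/b)$. Thus
\begin{equation}\label{eq:theta}
\vartheta(b)=2\cos\bigl((b+1)\varphi\bigr)+o(1).
\end{equation}

For small sizes we need a majorant. Put $a(b)=1$ if $\ell<1$, and
\[
a(b)=\max\Bigl\{1,\ \frac{\ell^{b+1}}{b!}\sum_{k\geq0}k^be^{-k\ell}\Bigr\}\qquad\text{if }\ell\geq1.
\]
It has the following three properties:
\begin{equation}\label{eq:majorant}
|\chi(\Pi)|\leq e^{O((b+1)/|\rho|^2)}a(b),
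\qquad
a(b)=1+o(1),
\qquad
\sum_{b\leq B}a(b)=O(B+|\rho|).
\end{equation}
The first also holds for $\vartheta(b)$. For $\ell<1$ it follows from $|\omega|\leq1$. For $\ell\geq1$ it follows on replacing $x$ by $|x|$, since $\log(|\rho|/\ell)=O(|\rho|^{-2})$. The second follows from~\eqref{eq:Lipschitz} with $z=\ell$. For the third, let $Q(s)$ be the probability that a Poisson variable of mean $s$ is at most $B$. As $Q$ is decreasing, $\ell\sum_{k\geq0}Q(k\ell)\leq\ell+\int_0^\infty Q(s)\,ds=\ell+B+1$.

Define
\[
\tau(b)=\frac{|\vartheta(b)|}{a(b)},
\qquad
\eta(\Pi)=\frac{|\chi(\Pi)-p(\Pi)\vartheta(b)|}{a(b)}.
\]
By~\eqref{eq:theta} and~\eqref{eq:majorant}, $\tau$ is bounded by an absolute constant $C_1\geq1$, and $\eta(\Pi)$ is bounded as long as $b/|\rho|^2$ is bounded. Also $\eta(\Pi)=0$ if $\Pi$ is trivial. Our aim is to prove that $\eta(\Pi)=o(1)$.

For a quantity $Z$ depending on the splitting, write
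\[
\langle Z\rangle=\sum_{\lambda=0}^{b-1}\frac{a(\lambda)a(r)}{b}\,\E[Z\mid\lambda].
\]
By~\eqref{eq:majorant}, the weights in this sum differ from the uniform weights $1/b$ by $o(1)$ in total. In particular, the splittings with $\min(\lambda,r)\leq|\rho|\sqrt b$ have total weight $o(1)$. For all other splittings, both $\lambda/|\rho|^2$ and $r/|\rho|^2$ tend to infinity.

The mean of $4\cos^2((\lambda+1)\varphi)$ over any $B$ consecutive values of $\lambda$ is $2+O(|\rho|/B)$. Applying the Cauchy--Schwarz inequality on short intervals of $\lambda/b$, we obtain
\begin{equation}\label{eq:mean}
\bigl\langle\tau(\lambda)f(\lambda/b)\bigr\rangle,\ \bigl\langle\tau(r)f(\lambda/b)\bigr\rangle
\ \leq\ \sqrt2\int_0^1f(u)\,du+o(1)
\end{equation}
for each fixed continuous $f\geq0$. Write $\eta_L=\eta(\Pi_L)$ and $\eta_R=\eta(\Pi_R)$, and let $\Delta$ be the indicator that $L$ fails to dominate $R$. For the splitting at the largest letter, \eqref{eq:trivial}, \eqref{eq:mean} and Lemma~\ref{lem:domination} give
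\begin{equation}\label{eq:contraction}
\eta_R=\Delta\,\eta_R,
\qquad
\langle\tau(\lambda)\Delta\rangle\leq\kappa+o(1).
\end{equation}

\begin{lemma}\label{lem:recursion}
For either splitting,
\begin{equation}\label{eq:eta-recursion}
\eta(\Pi)\leq\bigl\langle\tau(r)\eta_L+\tau(\lambda)\eta_R+\eta_L\eta_R\bigr\rangle+o(1).
\end{equation}
\end{lemma}

\begin{proof}
In~\eqref{eq:chi-recursion}, replace $\chi(\Pi_L)$ by $p(\Pi_L)\vartheta(\lambda)$ and $\chi(\Pi_R)$ by $p(\Pi_R)\vartheta(r)$. The resulting error is at most the first term on the right of~\eqref{eq:eta-recursion}. Up to $o(1)$, we may then replace $\vartheta(\lambda)\vartheta(r)$ by
\[
4\cos\bigl((\lambda+1)\varphi\bigr)\cos\bigl((r+1)\varphi\bigr)
=2\cos\bigl((b+1)\varphi\bigr)+2\cos\bigl((2\lambda+1-b)\varphi\bigr).
\]
The first summand contributes $p(\Pi)\vartheta(b)+o(1)$. The second contributes $o(1)$ by Lemma~\ref{lem:cancellation}.
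\end{proof}

Unless stated otherwise, we apply~\eqref{eq:eta-recursion} to the splitting at the largest letter. We write $\limsup$ for the upper limit as $b/|\rho|^2\to\infty$, taken over a specified class of problems.

\begin{lemma}\label{lem:fixed-rank}
On the class of end problems, and on the class of problems of any fixed rank, $\eta$ is bounded and $\limsup\eta=0$.
\end{lemma}

\begin{proof}
For an end problem we have $\eta_L=0$, so
\[
\eta(\Pi)\leq\langle\tau(\lambda)\Delta\,\eta_R\rangle+o(1).
\]
By~\eqref{eq:contraction} there is a constant $N_1$ with the following property. If $b\geq N_1|\rho|^2$ and $\eta\leq C$ for all smaller end problems, then $\eta(\Pi)\leq0.9\,C+1$. Choose $C\geq10$ so that $\eta\leq C$ whenever $b<N_1|\rho|^2$. Induction on $b$ then gives $\eta\leq C$ for all end problems. The same inequality now yields $\limsup\eta\leq\kappa\limsup\eta$, so $\limsup\eta=0$.

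For rank $1$, split at the smallest letter. Then $\eta_R=0$ and $\Pi_L$ is an end problem, so the assertion follows from~\eqref{eq:eta-recursion}.

For rank $\nu\geq2$ we use induction on $\nu$. The splittings with $\nu_L,\nu_R<\nu$ contribute $o(1)$ to~\eqref{eq:eta-recursion}. In the remaining splittings, all tested letters lie on one side of $m$, and the problem on the other side is trivial. Given $\lambda$, these two possibilities have probabilities at most $(\lambda/(b-1))^2$ and $(r/(b-1))^2$. Hence, by~\eqref{eq:mean},
\[
\bigl\langle\tau(r)\one(\nu_L=\nu)+\tau(\lambda)\one(\nu_R=\nu)\bigr\rangle\leq\tfrac23\sqrt2+o(1).
\]
Since $\tfrac23\sqrt2<1$, we conclude as for end problems.
\end{proof}

It remains to make this uniform in the rank. For an integer $\theta\geq2$, let
\[
G_\theta(\nu)=\binom{\nu+\theta-1}{\nu}.
\]
This is the mean of $\theta^{\,j}$, where $j$ is the number of right-to-left minima of a uniformly random permutation of length $\nu$. Consider the subword of $\sigma$ formed by the tested letters. Its right-to-left minima are those of the subword formed by the $\nu_L$ smallest letters, together with those of the subword formed by the $\nu_R$ tested letters of $R$. Given the set of letters of $L$, these two subwords are independent and uniformly ordered. Given $\lambda$ alone, the whole tested subword is uniformly ordered. Therefore
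\begin{equation}\label{eq:Ewens}
\E\bigl[G_\theta(\nu_L)G_\theta(\nu_R)\bigm|\lambda\bigr]=G_\theta(\nu).
\end{equation}

\begin{lemma}\label{lem:polynomial}
There are constants $C$ and $s$ such that $\eta(\Pi)\leq C(1+\nu)^s$ for every problem $\Pi$ of any rank $\nu$.
\end{lemma}

\begin{proof}
We show by induction on $b$ that $\eta(\Pi)\leq G_\theta(\nu)/8$ if $\theta$ is large enough. Choose $N_1$ such that, for $b\geq N_1|\rho|^2$, the term $o(1)$ in~\eqref{eq:eta-recursion} is at most $1$, and the weights of $\langle\,\cdot\,\rangle$ differ from uniform by at most $1/(100C_1)$ in total. By Lemma~\ref{lem:fixed-rank}, $\eta$ is bounded on the problems with $\nu<100C_1$ or $b<N_1|\rho|^2$. Since $G_\theta(\nu)\geq\theta$ for $\nu\geq1$, the claim holds for these problems once $\theta\geq100C_1$ is large enough.

Consider any other problem. When $\lambda$ is uniform, $\nu_R$ is uniform on $\{0,\ldots,\nu\}$, and $\nu_L\leq\nu-\nu_R$. Moreover
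\[
\frac1{\nu+1}\sum_{j=0}^{\nu}G_\theta(j)=\frac{\nu+\theta}{\theta(\nu+1)}\,G_\theta(\nu)
\leq\Bigl(\frac1\theta+\frac1\nu\Bigr)G_\theta(\nu).
\]
Hence $\langle G_\theta(\nu_L)\rangle$ and $\langle G_\theta(\nu_R)\rangle$ are at most $3G_\theta(\nu)/(100C_1)$. By~\eqref{eq:eta-recursion}, \eqref{eq:Ewens} and the induction hypothesis,
\[
\eta(\Pi)\leq\frac{6}{100}\cdot\frac{G_\theta(\nu)}8+\frac{2G_\theta(\nu)}{64}+1\leq\frac{G_\theta(\nu)}8.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:uniform}
We have $\eta(\Pi)=o(1)$ uniformly over problems of all ranks.
\end{proposition}

\begin{proof}
We first show that the exponent in Lemma~\ref{lem:polynomial} can be lowered to zero. Suppose that $\eta\leq C_0(1+\nu)^{s+1/2}$ for all problems of all ranks, where $s\geq0$. We shall prove that $\eta\leq C(1+\nu)^s$ for some $C$.

Put
\[
X=\frac{(1+\nu_L)(1+\nu_R)}{1+\nu},
\qquad
Y=(1+\nu_L)\Delta.
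\]
Since $G_\theta(\nu)$ has order $(1+\nu)^{\theta-1}$, equation~\eqref{eq:Ewens} shows that each moment $\langle X^j\rangle$ is bounded. Next,
\begin{equation}\label{eq:tail}
\PP(\nu_L\geq j\mid\lambda)\leq\Bigl(\frac{\lambda}{b-1}\Bigr)^j,
\end{equation}
because $\nu_L\geq j$ requires the $j$ smallest letters to lie in $L$. Thus $\E[(1+\nu_L)^2\mid\lambda]=O(b^2/r^2)$ for $r\geq1$. By Lemma~\ref{lem:domination}, $\E[\Delta\mid\lambda]=O(r^2/b^2)$, with $\Delta=0$ if $r=0$. The Cauchy--Schwarz inequality gives $\langle Y\rangle=O(1)$.

Fix a large integer $\nu_0$, and let $I$ be the indicator of $\nu_L>\nu_0$. By~\eqref{eq:tail} and Lemma~\ref{lem:fixed-rank},
\begin{equation}\label{eq:cutoff}
\langle I\rangle\leq\frac1{\nu_0}+o(1),
\qquad
\langle(1-I)\eta_L\rangle=o(1),
\end{equation}
where the terms $o(1)$ may now depend on $\nu_0$.

Assume inductively that $\eta\leq C(1+\nu)^s$ holds for all sizes less than $b$. We bound the terms of~\eqref{eq:eta-recursion}. By~\eqref{eq:contraction} and~\eqref{eq:cutoff},
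\begin{align*}
\langle\tau(\lambda)\eta_R\rangle&\leq(\kappa+o(1))\,C(1+\nu)^s,\\
\bigl\langle(1-I)\eta_L(\tau(r)+\eta_R)\bigr\rangle&\leq o(1)\bigl(C_1+C(1+\nu)^s\bigr),\\
\langle I\tau(r)\eta_L\rangle&\leq C_1\langle I\rangle\,C(1+\nu)^s.
\end{align*}
In the remaining term we use the assumed bound for $\eta_L$ and the inductive bound for $\eta_R$. By H\"older's inequality,
\begin{align*}
\langle I\eta_L\eta_R\rangle
&\leq C_0\,\langle IX^sY^{1/2}\rangle\,C(1+\nu)^s\\
&\leq C_0\,\langle I\rangle^{1/4}\langle X^{4s}\rangle^{1/4}\langle Y\rangle^{1/2}\,C(1+\nu)^s.
\end{align*}
Choose first $\nu_0$ and then $N_1$ sufficiently large, independently of $C$. As $\kappa<0.87$, we get $\eta(\Pi)\leq0.9\,C(1+\nu)^s+1$ whenever $b\geq N_1|\rho|^2$. The induction therefore succeeds if $C\geq10$ bounds $\eta$ for $b<N_1|\rho|^2$.

Starting from Lemma~\ref{lem:polynomial} and repeating this argument finitely often, we conclude that $\eta$ is bounded on problems of all ranks. Now~\eqref{eq:eta-recursion}, \eqref{eq:contraction} and~\eqref{eq:cutoff} give
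\[
\limsup\eta\leq\kappa\limsup\eta+O(1/\nu_0)
\]
for every $\nu_0$. Hence $\limsup\eta=0$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:comparison}]
Let $\Pi$ be the problem with empty prefix, $V=[n]$ and rank $n$. By Lemma~\ref{lem:safe}, its good arrangements are the members of $\TT_{n,t}$. Proposition~\ref{prop:uniform} and~\eqref{eq:majorant} give $\chi(\Pi)=P_{n,t}\vartheta(n)+o(1)$. By~\eqref{eq:theta}, this is~\eqref{eq:comparison}.
\end{proof}

\subsection{Sign changes}\label{subsec:signs}

Theorem~\ref{thm:comparison} accounts for all but $O(\sqrt n)$ of the zeros. The others will be located by means of~\eqref{eq:barred}. For this we need the exponential order of its first coefficients.

For $0<\beta\leq1$ and real $u\geq1$, define
\[
\psi_\beta(u)=
\begin{cases}
-\bigl(1-(u-1)\beta\bigr)\log\bigl(1-(u-1)\beta\bigr)-(u-1)\beta\log\beta,&u\beta\leq1,\\
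\log u,&u\beta\geq1.
\end{cases}
\]
This function of $u$ is continuously differentiable, increasing and strictly concave.

\begin{lemma}\label{lem:first}
Fix $k\geq1$. If $n\to\infty$ and $t/n\to\beta\in(0,1]$, then
\[
k^nP^{(k)}_{n,t}=e^{n(\psi_\beta(k)+o(1))}.
\]
\end{lemma}

\begin{proof}
Let $M$ be the largest multinomial coefficient $\binom{n}{n_1,\ldots,n_k}$ with $n_1,\ldots,n_{k-1}\leq t$. By Stirling's formula, $M=e^{n(\psi_\beta(k)+o(1))}$.

Consider a $t$-stack sortable permutation factored into $k$ increasing words. Within one factor, the letters that are not right-to-left minima of the permutation form a final segment, and all of them exceed the least letter $v$ to the right of that factor. When $v$ is inserted, the height of the last letter of the segment is at least the length of the segment. So the segment has at most $t$ letters, and it is empty for the last factor. The factored permutation is determined by these $k-1$ sets and by the lengths of the factors. Hence $k^nP^{(k)}_{n,t}\leq n^{O(1)}M$.

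Conversely, let $d=\min(t,\lfloor n/k\rfloor)$. Distribute the letters so that each of the first $k-1$ bins receives $d$ of them, and so that the sizes of these bins are weakly decreasing at every stage. Then the greatest height in each of these bins is always equal to its size. So all letters are safe. By the hook length formula for a rectangle with $k-1$ rows, the number of such distributions is at least
\[
n^{-O(1)}\binom{n}{d,\ldots,d,\,n-(k-1)d}=e^{n(\psi_\beta(k)+o(1))}.\qedhere
\]
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
We may assume that $\varepsilon n\leq t\leq n$. By Lemma~\ref{lem:limit}, there is a constant $c>0$ such that $P_{n,t}\geq c$ for all large $n$. For $\ell\geq0$, let $F(\ell)$ be the value of $xW_{n,t}(x)/(1-x)^{n+1}$ at $x=-e^{-\ell}$. Let $K$ be a large constant. For $1\leq k\leq(n+1)/2$, set
\[
\ell_k=
\begin{cases}
n\,\psi_{t/n}'(k),&k\leq K\sqrt n,\\[3pt]
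\pi\cot\dfrac{\pi k}{n+1},&k>K\sqrt n.
\end{cases}
\]
We have $\ell_k=n/k$ for $1/\varepsilon\leq k\leq K\sqrt n$, and $\pi\cot(\pi u)<1/u$ for $0<u\leq1/2$. So for large $n$ the numbers $\ell_k$ are nonnegative and strictly decreasing. We claim that, for all large $n$,
\begin{equation}\label{eq:signs}
(-1)^kF(\ell_k)>0\qquad\bigl(1\leq k\leq(n+1)/2\bigr).
\end{equation}

First let $k>K\sqrt n$. At $\ell=\ell_k$ we have $(n+1)\varphi=k\pi$ and
\[
|\rho|=\frac{\pi}{\sin(\pi k/(n+1))}\leq\frac{\pi(n+1)}{2k}.
\]
Thus $n/|\rho|^2\geq K^2/3$ for large $n$. Fix $K$ so large that the error term in~\eqref{eq:comparison} is then less than $c$ in absolute value. This proves~\eqref{eq:signs} for these $k$.

Now suppose that~\eqref{eq:signs} fails along a sequence of triples $(n,t,k)$ with $n\to\infty$ and $k\leq K\sqrt n$. By~\eqref{eq:barred},
\begin{equation}\label{eq:alternating}
F(\ell_k)=\sum_{j\geq1}(-1)^jP^{(j)}_{n,t}\,j^ne^{-j\ell_k}.
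\end{equation}
Passing to a subsequence, we may assume that $t/n\to\beta\in[\varepsilon,1]$ and that one of the following cases occurs.

\step{Case 1:} $k$ is constant.\\
By strict concavity, there is $c'>0$ such that
\[
\psi_\beta(j)-j\psi_\beta'(k)\leq\psi_\beta(k)-k\psi_\beta'(k)-c'|j-k|\qquad(j\geq1).
\]
Apply Lemma~\ref{lem:first} to the term $j=k$ and to the finitely many terms with $j<1/\varepsilon$. For the other terms use $P^{(j)}_{n,t}j^n\leq j^n=e^{n\psi_\beta(j)}$. Since $\ell_k/n\to\psi'_\beta(k)$, the $k$-th term of~\eqref{eq:alternating} exceeds the sum of the absolute values of all other terms by an exponential factor. So~\eqref{eq:signs} holds for large $n$, a contradiction.

\step{Case 2:} $k\to\infty$ and $n/k^2\to\gamma$, where $K^{-2}\leq\gamma\leq\infty$.\\
Here $\ell_k=n/k$. Writing $j=k+i$ in~\eqref{eq:alternating}, we get
\[
\frac{(-1)^kF(\ell_k)}{k^ne^{-n}}=\sum_{i>-k}(-1)^iP^{(k+i)}_{n,t}B_i,
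\qquad
B_i=\Bigl(1+\frac ik\Bigr)^ne^{-in/k}.
\]
We have $B_0=1$, and $B_i\to e^{-\gamma i^2/2}$ for each $i\neq0$. The sequence $(B_i)$ is log-concave, so it is eventually dominated by $e^{-c''|i|}$ for some $c''>0$. By Lemma~\ref{lem:limit}(b), $P^{(k+i)}_{n,t}\to\PP(D\leq\beta)>0$ for each $i$. By dominated convergence and the Jacobi triple product identity, the sum tends to
\[
\PP(D\leq\beta)\sum_{i\in\mathbb Z}(-1)^ie^{-\gamma i^2/2}
=\PP(D\leq\beta)\prod_{j\geq1}\bigl(1-e^{-\gamma j}\bigr)\bigl(1-e^{-\gamma(j-1/2)}\bigr)^2>0.
\]
For $\gamma=\infty$, both the theta series and the product are to be read as $1$. This is again a contradiction, and~\eqref{eq:signs} is proved.

\medskip
By~\eqref{eq:signs}, $W_{n,t}(x)$ has at least $\lfloor(n-1)/2\rfloor$ distinct zeros in $(-1,0)$. By Proposition~\ref{prop:symmetry}, their reciprocals are also zeros, and $-1$ is a zero when $n$ is even. This gives $n-1$ distinct negative zeros. Since $W_{n,t}(x)$ has degree $n-1$, the proof is complete.
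\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Corollary~\ref{cor:main}]
The first assertion follows on letting $\varepsilon$ tend to zero in Theorem~\ref{thm:main}. For the second, choose $\varepsilon>0$ with $\PP(D\leq\varepsilon)<\delta/2$. By Lemma~\ref{lem:limit}(b), for large $n$ the inequality $P_{n,t}\geq\delta$ forces $t\geq\varepsilon n$. Log-concavity follows from Newton's inequalities.
\end{proof}

\end{document}
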